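# Hopf bifurcations of phase kinks in forced oscillatory media: A proof and explicit thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The oscillatory instability of $2\pi$ phase kinks in the complex Ginzburg–Landau equation with 1:1 forcing has so far been known from numerical work. It is proved here for large nonlinear frequency shift. For every dispersion coefficient $0<\beta<2$ and an explicit interval of forcing amplitudes, stable kinks lose their stability through complex eigenvalues, and oscillating kinks bifurcate. For small $\beta$, an arbitrarily long sequence of simple Hopf bifurcations is found, with explicit thresholds and frequency. Close to a fold of the kink branch, the first of them is shown to be subcritical.

## I. Introduction

A periodic force can lock an extended oscillatory medium to a uniform state. At 1:1 resonance this state supports kinks, localized regions across which the phase advances by $2\pi$ [1,2]. Kinks can replicate [2,3] and reverse their direction [4]. They have been observed in lasers with an injected signal [5].

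Rudzick [6] found numerically that a kink can also begin to oscillate. He studied the forced complex Ginzburg–Landau equation at $\alpha=-0.75$, $\beta=1.8$, where the unforced medium is phase turbulent. He reported a subcritical Hopf bifurcation, attracting oscillating kinks, and their destruction in homoclinic bifurcations, and suggested that strong dispersion favors the instability. To my knowledge, no proof of the instability and no formula for its threshold has been given for any parameter values.

Related mechanisms are known in other systems. A region of absolute instability can sustain global modes [7] and make eigenvalues accumulate [8,9]. Goh and Scheel [10] proved a Hopf bifurcation of this kind for Cahn–Hilliard fronts. The method of Sec. III B comes from the theory of barrier-top resonances [11].

Here, the instability and the existence of oscillating kinks are proved for the full equation at large $\alpha$. Theorem 1 covers all $0<\beta<2$. Theorem 2 gives thresholds and a direction of bifurcation for small $\beta$. In both cases $1+\alpha\beta>0$, so neither phase turbulence nor strong dispersion is needed.

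## II. Model

The equation is
$$\Psi_t=(1+i\nu)\Psi-(1+i\alpha)|\Psi|^2\Psi+(1+i\beta)\Psi_{xx}+B.\tag{1}$$
A *kink* is a traveling wave without zeros that tends to the same uniform state at both ends and whose phase increases by $2\pi$. An *oscillating kink* has the same spatial properties and is time periodic in a uniformly moving frame, but is not a traveling wave. *Stable* means exponentially asymptotically stable in $H^1(\mathbb R)$ up to translation. Below, $C$ denotes positive constants independent of the small parameter under discussion.

### A. Large nonlinear frequency shift

Let $\beta>0$ and put
$$\varepsilon=1/\alpha,\quad b=\alpha B,\quad \Omega=\nu-\alpha,\quad X=x/\sqrt\alpha+Vt,\quad \Psi=e^{\varepsilon p+i\phi}.$$
The frame moves to the left with speed $\sqrt\alpha\,V$, and primes denote $\partial_X$. Equation (1) becomes exactly
$$\begin{aligned}p_t&=-Vp'+\varepsilon p''-\beta\phi''-2p-\phi'^2+b\cos\phi+\varepsilon n_1,\\ \phi_t&=-V\phi'+\varepsilon\phi''+\varepsilon^2\beta p''-2p+\Omega+\varepsilon n_2,\end{aligned}\tag{2}$$
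where, with $n_0=\varepsilon^{-2}(1+2\varepsilon p-e^{2\varepsilon p})$,
$$\begin{aligned}n_1&=n_0+b\varepsilon^{-1}(e^{-\varepsilon p}-1)\cos\phi-2\beta p'\phi'+\varepsilon p'^2,\\ n_2&=n_0-\beta\phi'^2-be^{-\varepsilon p}\sin\phi+2\varepsilon p'\phi'+\varepsilon^2\beta p'^2.\end{aligned}$$
At $\varepsilon=0$, elimination of $p$ gives
$$(\partial_t+V\partial_X)^2\phi+2(\partial_t+V\partial_X)\phi=2\beta\phi''+2\phi'^2+2\Omega-2b\cos\phi.\tag{3}$$
This damped wave equation has sound speed $\sqrt{2\beta}$. Assume $V\ge0$, $\Delta:=2\beta-V^2>0$ and $|\Omega|<b$, and set $\phi_0=-\arccos(\Omega/b)$. A *limit kink* is a solution of
$$\Delta\phi''-2V\phi'+2\phi'^2=f(\phi):=2b\cos\phi-2\Omega\tag{4}$$
with $\phi'>0$ that connects $\phi_0$ to $\phi_0+2\pi$. Its eigenvalue problem is
$$\Delta U''+[4\phi'-2V(1+\lambda)]U'=(\lambda^2+2\lambda-2b\sin\phi)U.\tag{5}$$
Since $\sin\phi_0<0$, the essential spectrum lies strictly in the left half-plane. To its right, the eigenvalues are the zeros of the Evans function, with multiplicity [12].

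At $\lambda=0$ the kernel is spanned by $\phi'$ and the adjoint kernel by $w\phi'$, where $w=\exp\int(4\phi'-2V)/\Delta$. Because $\int w\phi'>0$, the implicit function theorem continues every limit kink analytically in $V$, with $\Omega$ as an unknown. Write $\tau=\phi''/\phi'$. Differentiation of (4) along the branch gives
$$\frac{d\Omega}{dV}\int w\phi'=\int w\phi'^2(1+V\tau).\tag{6}$$
The $\lambda$-derivative of (5) produces the same integral. Hence the eigenvalue $0$ is algebraically simple exactly when $d\Omega/dV\neq0$.

### B. Return to the full equation

**Proposition.** *Fix $\beta$, $b$ and a branch of limit kinks over a compact interval of speeds. For small $\varepsilon>0$ the following hold.*

*(a) Equation (1) has a branch of kinks, analytic in $V$. Profiles and $\Omega$ converge to those of the limit kinks, with all $V$-derivatives.*

*(b) The resolvent of the linearization $\mathcal L$ converges on compact subsets of the limiting resolvent set. Thus eigenvalues converge with multiplicity, and simple ones converge with their eigenfunctions and $V$-derivatives.*

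*(c) The essential spectrum lies in $\operatorname{Re}\lambda<0$. The eigenvalues in $\operatorname{Re}\lambda\ge0$ are bounded uniformly in $\varepsilon$ and $V$.*

*Proof of (a) and (b).* Let $\mathcal X=H^6\times H^7$. Let $\mathcal A$ consist of the first four terms on each right-hand side of (2). With $\ell=1+iV\xi+\varepsilon\xi^2$, the operator $K=(1-\mathcal A)^{-1}$ has the symbol
$$\frac1{\ell(\ell+2)+\beta\xi^2(2+\varepsilon^2\beta\xi^2)}\begin{pmatrix}\ell&\beta\xi^2\\-2-\varepsilon^2\beta\xi^2&\ell+2\end{pmatrix}.$$
Since $\Delta>0$, the real part of the denominator is at least $(1+\xi^2+\varepsilon^2\xi^4)/C$, also for slightly complex $V$. Hence $(p,\phi)=KF$ satisfies
$$\|p\|_{H^7}+\varepsilon\|p\|_{H^8}+\|\phi\|_{H^8}\le C\|F\|_{\mathcal X}.$$
This gain of a derivative and the locally uniform convergence of the symbol show that $K$ converges in operator norm on $\mathcal X$ as $\varepsilon\to0$. Up to its value at the uniform state, $(n_1,n_2)$ is analytic from the norm on the left into $\mathcal X$, uniformly in $\varepsilon$. The remaining terms of (2) are analytic on $\mathcal X$.

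Write the profile as the limit kink, plus the shift of the uniform state, plus $KF$. The profile equation becomes an analytic equation for $(F,\Omega)$ that depends continuously on $\varepsilon\ge0$. After the translate is fixed, its derivative at $\varepsilon=0$ is invertible because $\int w\phi'>0$. This gives (a).

Likewise, $(\lambda-\mathcal L)K$ is analytic in $(\lambda,V)$ and converges in norm, which gives (b). Generalized eigenfunctions are smooth, so multiplicities do not depend on the choice of $\mathcal X$.

*Proof of (c).* The uniform state has $\varrho=|\Psi|^2=1+O(\varepsilon)$. For a mode $e^{i\xi x}$, the linearization of (1) about it has negative trace and determinant
$$(2\varrho-1+\xi^2)^2+(2\alpha\varrho-\nu+\beta\xi^2)^2-(1+\alpha^2)\varrho^2.$$
This increases with $\xi^2$, and at $\xi=0$ it tends to $-2b\sin\phi_0>0$. So the essential spectrum is stable.

Now suppose that eigenfunctions $u=(\hat p,U)$ exist with $\operatorname{Re}\lambda\ge0$, $|\lambda|\to\infty$ and $\varepsilon\to0$. Normalize them in the norm
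$$\|u\|_e^2=2\|\hat p\|^2+\varepsilon^2\beta\|\hat p'\|^2+\beta\|U'\|^2+\|U\|^2,$$
where $\|\cdot\|$ is the $L^2$ norm. In the corresponding inner product, the highest-order coupling terms of $\mathcal A$ cancel in the real part. This leaves
$$\operatorname{Re}\lambda\,\|u\|_e^2+\varepsilon\|u'\|_e^2\le C\|u\|_e(\|u\|_e+\varepsilon\|u'\|_e).$$
Thus $\operatorname{Re}\lambda\le C$. Applying the same estimate to the first two derivatives of the equation gives $\|u^{(j)}\|_e\le C\varepsilon^{-j/2}$ for $j\le3$. The second equation then gives $\|U\|\le C/|\lambda|$.

Put $Z_\pm=\hat p\pm\sqrt{\beta/2}\,U'$, $c_\pm=V\pm\sqrt{2\beta}$ and $e_1=\sqrt{2/\beta}\,\phi'$, with $\phi$ the limit kink. The bounds above imply $\|Z_+\|+\|Z_-\|\ge1/C$ and, in $L^2$,
$$\lambda Z_\pm+c_\pm Z_\pm'=\varepsilon Z_\pm''-(1+e_1)Z_+-(1-e_1)Z_-+o(1).\tag{7}$$
The right-hand side is bounded. For $m\in W^{1,\infty}$, integration of $m(Z_+\bar Z_-)'$ therefore gives
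$$(\lambda/c_++\bar\lambda/c_-)\int mZ_+\bar Z_-=O(1).$$
Since $c_+c_-<0$, all such cross terms tend to zero.

Finally, multiply (7) by $m_\pm\bar Z_\pm$, where $m_\pm=\exp(\pm2\int e_1/c_\pm)$ is bounded above and below. The diagonal terms containing $e_1$ cancel, and $(1+\operatorname{Re}\lambda)\int m_\pm|Z_\pm|^2\le o(1)$. This is a contradiction. ∎

For fixed $\varepsilon$, Eq. (1) is semilinear parabolic. If the eigenvalue $0$ is simple, the position can be fixed by requiring the perturbation to be orthogonal to the adjoint zero mode. The frame speed is then an analytic functional of the perturbation. The resulting equation is again semilinear parabolic and has the same spectrum without $0$. Its nonconstant periodic orbits are oscillating kinks.

Three standard results apply to this equation, with $\nu$ as the parameter.

- **(S1)** An equilibrium whose spectrum lies in the open left half-plane is stable [13].
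- **(S2)** If the only imaginary eigenvalues are a simple pair that crosses transversally, a branch of periodic orbits bifurcates. If the branch points toward the side where the equilibrium is stable, these orbits are unstable [14].
- **(S3)** Suppose there is no imaginary eigenvalue for small $|\nu-\nu_H|>0$, and the equilibrium is stable on one side of $\nu_H$ and unstable on the other. Then nonconstant periodic orbits accumulate at it as $\nu\to\nu_H$, whatever the multiplicities. This is the theorem of [15,16], applied on a center manifold [13].

## III. Oscillating kinks

Two regimes are treated. In both, $B$ is fixed and the detuning varies with the speed of the kink.

### A. Example 1: The approach to the sound speed

**Theorem 1.** *Let $0<\beta<2$, $\beta/4<b\le1/\beta$ and $N\ge1$. There is $V_1<\sqrt{2\beta}$ such that, for all large $\alpha$, Eq. (1) with $B=b/\alpha$ has an analytic branch of kinks for $0\le V\le V_1$, with $d\nu/dV>0$ and the following properties.*

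*(i) Along the whole branch, $0$ is a simple eigenvalue and no eigenvalue is real and positive.*

*(ii) There is $V_H\in(0,V_1)$ such that the kinks with $V<V_H$ are stable, with at most finitely many exceptions, and those slightly above $V_H$ are unstable. Oscillating kinks bifurcate at $V_H$: a sequence of them converges in profile and detuning to the kink there.*

*(iii) The kink at $V_1$ has at least $N$ pairs of nonreal eigenvalues with positive real part, counted with multiplicity.*

The proof is carried out first for the limit kinks.

**A bound on the profile.** Regard $P=\phi'$ as a function of $\phi$. It is smooth up to the endpoints, and $\tau=P_\phi$. Equation (4) reads $\Delta P\tau-2VP+2P^2=f$. Two differentiations give
$$\Delta P\tau_{\phi\phi}+(3\Delta\tau+4P-2V)\tau_\phi+4\tau^2=-2b\cos\phi.$$
The minimum of $\tau$ is negative. It is attained either in the interior or at the right endpoint, where $P=0$ and $\tau_\phi\le0$. In both cases the first two terms are nonnegative. Hence
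$$\tau\ge-a,\qquad a:=\sqrt{b/2}.\tag{8}$$
The hypothesis $b\le1/\beta$ gives $aV<1$, so $1+V\tau>0$. By (6), $d\Omega/dV>0$ and the eigenvalue $0$ is simple.

**The branch.** At $V=0$ there is the explicit kink
$$\phi=\phi_0+4\arctan e^{kX},\qquad k^2=-\Omega/2,\qquad\Omega=-b(1+\beta^2/4)^{-1/2}.$$
Solutions of this form are known for Josephson junctions with quadratic damping [17].

Continue this kink in $V$. Since $aV<1$, one has $2V+a\Delta\le2\sqrt{2\beta}$, and (8) yields
$$f\ge2P^2-2\sqrt{2\beta}\,P\ge-\beta.\tag{9}$$
At $\phi=\pi$ this says $\Omega\le-b+\beta/2<b$. So $\Omega$ stays in a compact subset of $(-b,b)$.

By (8), $P\le2\pi a$. Lower bounds are obtained as follows.

- Where $f<0$, Eq. (9) gives $P\ge|f|/(2\sqrt{2\beta})$.
- On $[\phi_0,-\phi_0]$, where $f\ge0$, one has $\Delta\tau\ge V$ whenever $P\le V/2$. Hence $P\ge\min\{V/2,\,V(\phi-\phi_0)/(2\beta)\}$ there.
- Just beyond $-\phi_0$, Eq. (8) keeps $P$ away from zero.

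Together these give
$$P\ge C^{-1}\operatorname{dist}(\phi,\{\phi_0,\phi_0+2\pi\}),\tag{10}$$
uniformly for $V$ bounded away from $0$. A limit of such kinks is therefore again a kink, and the branch extends over all of $[0,\sqrt{2\beta})$.

**Real eigenvalues.** For $\lambda>0$, the quotient $u=U/\phi'$ of an eigenfunction satisfies
$$\Delta u''+[2\Delta\tau+4\phi'-2V(1+\lambda)]u'=\lambda(\lambda+2+2V\tau)u.$$
The coefficient on the right is positive. This places $\tau(\pm\infty)$ strictly between the two spatial exponents of (5), so $u\to0$ at both ends. The maximum principle then gives $u=0$.

At $V=0$, Eq. (5) says that $\lambda^2+2\lambda$ is an eigenvalue of a self-adjoint operator in $L^2(w\,dX)$. This operator is nonpositive, since its kernel contains $\phi'>0$. Thus the kink at rest has no eigenvalue in $\operatorname{Re}\lambda\ge0$ except $0$.

**Complex eigenvalues.** It is shown next that the number of unstable eigenvalues tends to infinity as $\Delta\to0$.

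Let $\lambda$ range over a compact subset of $\operatorname{Re}\lambda>0$. Denote by $r_s$ and $r_f$ the spatial exponents of (5) at infinity, with $\operatorname{Re}r_s<0<\operatorname{Re}r_f$. As $\Delta\to0$, $r_s$ stays bounded and $\varkappa=\Delta(r_f-r_s)=2V(1+\lambda)+O(\Delta)$.

Write the solution that decays at $+\infty$ as $U=e^{r_sX}Y$ with $Y(+\infty)=1$. Then
$$\Delta Y''+(4\phi'-\varkappa)Y'=q_1Y,\qquad q_1=-4r_s\phi'-2b(\sin\phi-\sin\phi_0).$$
By (10), $\int|q_1|\le C$. The Evans function is $E(\lambda)=Y(-\infty)$. Three estimates for it are needed.

*An upper bound.* The functions $Y_2=\Delta Y'$ and $Y_1=Y-Y_2/\varkappa$ obey
$$Y_1'=\frac{4\phi'Y_2}{\varkappa\Delta}-\frac{q_1Y}{\varkappa},\qquad Y_2'=\frac{\varkappa-4\phi'}{\Delta}Y_2+q_1Y.$$
Since $\operatorname{Re}\varkappa>0$ and $\int\phi'=2\pi$, Gronwall's inequality from $+\infty$ gives
$$|E|\le e^{C/\Delta}.\tag{11}$$

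*Large real $\lambda$.* For real $\lambda\ge\sqrt{2b}$, the coefficient $c_0=\lambda^2+2\lambda-2b\sin\phi$ is at least $2\lambda$. The function $\varrho=-U'/U$ solves
$$-\Delta\varrho'=c_0+[4\phi'-2V(1+\lambda)]\varrho-\Delta\varrho^2.\tag{12}$$
An interval $[1/C,C/\Delta]$ is invariant for decreasing $X$, so $\varrho$ stays in it. Put $j=\varrho+r_s=-Y'/Y$. Then $\ln E=\int j$, $j(\pm\infty)=0$, $j\ge-|r_s|$, and
$$-\Delta j'=q_1+(4\phi'-\varkappa)j-\Delta j^2.$$
Integration over the set $\{j<0\}$ gives $\int_{j<0}|j|\le C$. If $\lambda$ is so large that $\varkappa-4\phi'\ge1$, integration over $\{j>0\}$ bounds the positive part as well. Hence
$$|\ln E|\le C\quad\text{on an interval }I_2\text{ of large }\lambda.\tag{13}$$

*Intermediate real $\lambda$.* Since $\beta<2$, one can choose a compact interval $I_1\subset(\sqrt{2b},\,2\sqrt{b/\beta})$. From (4) and $\Omega\le-b+\beta/2$,
$$2(P-V/2)^2\ge2b(1+\cos\phi)-\Delta/2-\Delta PP_\phi.$$
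Average this over $\phi\in[-\delta,0]$, with $\delta$ small and fixed. The last two terms contribute $O(\Delta)$, so $|P-V/2|\ge\sqrt{2b}-\delta$ at some point. There $P>V/2$, because $P\ge0$ and $V/2<\sqrt{\beta/2}<\sqrt{2b}$.

By (8), $P\ge V/2+\sqrt{2b}-C\delta$ on the following $\phi$-interval of length $\delta$. For $\lambda\in I_1$, the bracket in (12) therefore exceeds $1/C$ on an $X$-interval $\mathcal J$ of length $1/C$. Dividing (12) by $\varrho$ and integrating over $\mathcal J$ gives
$$\Delta\int_{\mathcal J}\varrho\ge1/C-C\Delta|\ln\Delta|.$$
Together with the bound on the negative part of $j$, this shows
$$\Delta\ln E\ge1/C\quad\text{on }I_1.\tag{14}$$

The three estimates are combined by a normal-family argument familiar from the theory of partition-function zeros [18]. Take a disk $\mathcal D\supset I_1\cup I_2$ with closure in the right half-plane. Suppose that, along a sequence $\Delta\to0$, $E$ has a bounded number of zeros $\lambda_i$ in $\mathcal D$. One may assume that they converge.

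The functions $\Delta\ln|E/\prod(\lambda-\lambda_i)|$ are harmonic in $\mathcal D$. They are locally bounded above, by (11) and the maximum principle. By (13) they tend to zero on $I_2$, apart from finitely many points. Harnack's theorem gives a subsequence with a harmonic limit. This limit is real analytic on the real axis and vanishes on $I_2$, so it vanishes on $I_1$. That contradicts (14).

**Completion of the proof.** Choose $V_1$ so that the limit kink has at least $2N$ unstable eigenvalues. The Proposition gives the branch, (i) and (iii), and it shows that the kink at rest is stable.

Let $V_H$ be the infimum of the speeds with an unstable eigenvalue. Let $\mathcal Z$ be the closed set of speeds with a nonzero imaginary eigenvalue. Suppose $\mathcal Z$ has an accumulation point in $[0,V_H]$, and let $V_*>0$ be the smallest one.

Continue the nonzero imaginary eigenvalues at $V_*$ as a group $\lambda_i(V)$. The symmetric function $\prod_{i,l}(\lambda_i+\lambda_l)$ is analytic and vanishes on $\mathcal Z$, so it vanishes identically near $V_*$. For $V<V_*$ all $\operatorname{Re}\lambda_i\le0$, and its vanishing forces $V\in\mathcal Z$. This contradicts the minimality of $V_*$.

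So $\mathcal Z$ is finite on a neighborhood of $[0,V_H]$. Statements (S1) and (S3) now give (ii). ∎

### B. Example 2: A sequence of Hopf bifurcations at weak dispersion

For small $\beta$ the crossings can be located. Define a forcing parameter and a scaled speed by
$$\mu=(\beta b)^{-1/2}=(\alpha\beta B)^{-1/2},\qquad\gamma=\sqrt2\,\beta^{-3/2}V.$$

**Theorem 2.** *(i) Fix $\mu>0$ and an integer $N\ge0$. Let $\beta$ be small and $\alpha\ge\alpha_0(\beta,\mu,N)$. Then Eq. (1) has a branch of kinks for $0\le\gamma\le\mu+N+1$, with $d\nu/d\gamma>0$. Nonzero imaginary eigenvalues occur at exactly $N+1$ values $\gamma_0<\dots<\gamma_N$. At each of them a simple pair $\pm i\omega_n$ crosses transversally to the right, and a branch of oscillating kinks bifurcates. The kinks with $\gamma<\gamma_0$ are stable. As $\beta\to0$,*
$$\gamma_n=\mu+n+\tfrac12+o(1),\qquad\omega_n=2\sqrt{\alpha B/\beta}+o(1),\tag{15}$$
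$$\nu_n=\alpha-\alpha B+\frac{\beta}{8\mu^2}+\frac{\beta^2}{4\mu}\Big(\mu+n+\tfrac12\Big)+o(\beta^2).\tag{16}$$

*(ii) For small $\beta$ there are $\mu_*=\frac\beta4(1+o(1))$ and $\mu^*>\mu_*$ with the following property. If $\mu_*<\mu<\mu^*$ and $\alpha$ is large, a kink loses stability in a simple, subcritical Hopf bifurcation at $\gamma_0=\frac12+o(1)$. For $\nu$ slightly below the threshold, the stable kink coexists with an unstable oscillating kink.*

*In particular, oscillating kinks exist on an open set of parameters $(\alpha,\beta,\nu,B)$.*

Again the limit kinks are treated first. Unless stated otherwise, estimates are uniform for $\beta/8\le\mu\le C$ and $0\le\gamma\le\mu+N+1$.

**Rescaling.** Put $k^2=-\Omega/2$, $y=kX$, $\theta=\phi-\phi_0$, and
$$v=\frac{V}{\sqrt{2\beta}}=\frac{\beta\gamma}2,\quad\eta=\frac4\Delta,\quad\sigma=\frac{\sqrt{2\beta}}{k\Delta},\quad c=\sigma v,\quad g=\eta v.$$
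Equation (4) becomes
$$\theta_{yy}-2c\theta_y+\tfrac\eta2\theta_y^2=M\sin\theta+\eta(1-\cos\theta),\tag{17}$$
where $M$ is related to the original parameters by
$$\Omega=-b(1+M^2/\eta^2)^{-1/2},\qquad\sigma=\mu(1-v^2)^{-1}(1+M^2/\eta^2)^{1/4}.\tag{18}$$
Set $\Sigma=\theta_y/2$, $\chi=\eta\Sigma-c$, $\Lambda=\sigma\lambda$ and $W=w^{1/2}e^{-v\Lambda y}U$. Equation (5) becomes $W_{yy}=QW$, with
$$Q=\Lambda^2+2\Lambda(\sigma-g\Sigma)+q,\qquad q=\chi^2+\chi_y+M\cos\theta+\eta\sin\theta.\tag{19}$$
For $\operatorname{Re}\lambda\ge0$, decaying solutions of the two equations correspond to each other. The operator $H=-\partial_y^2+q$ is nonnegative, since it annihilates the positive function $\psi\propto w^{1/2}\Sigma$. Normalize $\|\psi\|=1$.

**The profile.** Write $\theta=4\arctan e^z$, $z_y=R(z)$, $z(0)=0$ and $R^2=1+J$. With $\rho=e^{\eta\theta}\operatorname{sech}^2z$, Eq. (17) is equivalent to
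$$(\rho J)_z=\rho\,[\,4cR-2(M-1)\tanh z\,].\tag{20}$$
Choose $M-1=2c\int\rho R/\int\rho\tanh z$, so that the right-hand side has integral zero. Allow small complex $c$ and large $\eta$ with $|\operatorname{Im}\eta|\le1$. Using $\theta$ as the integration variable, one finds that $\int\rho$ and $\int\rho\tanh z$ both equal $e^{2\pi\eta}(1+o(1))/(4\eta^2)$. The integral $\int|\rho|$ has the same order.

On horizontal lines in the strip $|\operatorname{Im}z|<1/2$, the derivative of $\ln|\rho|$ is $2\operatorname{Re}(\eta\operatorname{sech}z-\tanh z)$. It is at least $1$ for $\operatorname{Re}z\le\ln|\eta|-C$, at most $-1$ for $\operatorname{Re}z\ge\ln|\eta|+C$, and bounded in between.

Integrate (20) from the left if $\operatorname{Re}z\le\ln|\eta|$, and from the right otherwise. This defines a contraction, with constant $O(c)$, on a ball of bounded analytic functions $J$. The fixed point is $O(c)$ and analytic in $(c,\eta)$. By Cauchy's estimate its derivatives are $O(c)$ on a smaller strip, and (20) then gives
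$$|J|\le\frac{C|c|}{1+|\eta\operatorname{sech}z|},\qquad M=1+2c+o(c).\tag{21}$$
Equation (18) now determines $\sigma$, analytically for $\gamma$ within distance $1$ of its real range, and
$$\sigma=\mu(1+O(\beta^2)),\quad\eta=2/\beta+O(\beta),\quad g=\gamma+O(\beta^2),\quad c=O(\beta).$$

Fix a small $\delta>0$. For real parameters, $y\mapsto z$ is analytic on $|\operatorname{Im}y|\le2\delta$, with $\operatorname{Im}z=(1+O(c))\operatorname{Im}y$. On this strip $\Sigma=R\operatorname{sech}z$, and
$$q=M+c^2+\eta^2\Sigma^2-3\eta\Sigma\tanh z+O(\Sigma),\qquad\tilde\tau:=\Sigma_y/\Sigma=-\tanh z+O(c).\tag{22}$$
These estimates may be differentiated. For $|y|\le2\delta$, Eq. (21) gives $\Sigma=\operatorname{sech}y+O(\eta^{-2})$, also for complex $\gamma$.

Let $D=\sigma-g\Sigma$ and $d=\langle D\psi,\psi\rangle$. Since $\psi_y/\psi=\chi+\tilde\tau$ has zero mean with respect to $\psi^2$,
$$d=\sigma(1-v^2)+v\langle\tilde\tau\psi,\psi\rangle=\mu(1+o(1))-v(1+o(1)).\tag{23}$$
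The last step uses that $\psi^2$, like $\rho$, concentrates at $z=\ln\eta+O(1)$. The middle expression is a positive multiple of the right-hand side of (6). So $d$ has the sign of $d\Omega/dV$.

**Bounded eigenvalues.** Let $\Lambda\ne0$ be an eigenvalue with $\operatorname{Re}\Lambda\ge0$ and $\|W\|=1$. The identity
$$\Lambda^2+2\Lambda\langle DW,W\rangle+\langle HW,W\rangle=0$$
implies $\operatorname{Re}\Lambda\le C$ and $\langle DW,W\rangle\le0$. It is claimed that, for small $\beta$, no such eigenvalue lies in a given bounded set if $d\ge0$.

First, $H$ has a spectral gap. It factors as $A^*A$ with $A=\partial_y-\chi-\tilde\tau$, and
$$AA^*=(-\partial_y^2+\chi^2+\chi_y)+\tilde\tau^2-\tilde\tau_y-2c\tilde\tau\ge1-O(c).$$
Hence $H\ge1/2$ on $\psi^\perp$.

Now take a bounded sequence of such eigenvalues with $\beta\to0$, and put $s=\eta|\Sigma|$. Since $q\ge s^2/2-C$, both $\|W_y\|$ and $\|sW\|$ are bounded. Also
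$$1/5\le\eta\sigma\le g\int s|W|^2.$$
So $\eta\sigma$ is bounded, and a fixed part of the mass of $W$ lies where $1/C\le s\le C$. This set consists of two intervals of bounded length.

After a translation, a subsequence converges weakly to a nonzero $L^2$ eigenfunction of one of the Morse operators
$$-\partial_y^2+1+s^2\mp3s,\qquad s=e^{\mp y},$$
with eigenvalue $-\lim\Lambda^2$. Neither operator has an eigenvalue in $[1,\infty)$, because the potential tends exponentially to $1$ at one end. The operator with the lower sign is at least $1$. For the upper sign, the factorization above gives $AA^*\ge1$, so its only eigenvalue is $0$. Thus $\Lambda\to0$.

Since $\eta\sigma$ is bounded, $\|D\psi\|\le C/\eta$. By the spectral gap, $W$ is proportional to $\psi+W_\perp$ with $\|W_\perp\|\le C|\Lambda|/\eta$. Projection on $\psi$ gives $\Lambda(1+O(\eta^{-2}))=-2d$. This is impossible for $d\ge0$, which proves the claim.

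**Large eigenvalues.** Let $0\le\operatorname{Re}\Lambda\le C$ and $\varpi=\operatorname{Im}\Lambda\ge L$, with $L$ a large constant. Continue the equation to the contour
$$\Gamma:\quad y=t-i\operatorname{sgn}(t)\min(|t|,\delta),\qquad t\in\mathbb R.$$
The potential approaches its limit exponentially throughout the strip. So the solutions $W_\pm$ that decay at $\pm\infty$ also decay along $\Gamma$. It suffices to treat $t\ge0$, since the estimates for $t\le0$ are the same.

The Liouville–Green theorem [19] is used in the following form. On a terminal part of $\Gamma$, suppose that $\operatorname{Re}\int\sqrt Q\,dy\ge-C$ over every subarc, and that
$$\mathcal E=\int\big(|Q_{yy}||Q|^{-3/2}+|Q_y|^2|Q|^{-5/2}\big)|dy|$$
is small. Then, up to normalization,
$$W_+=Q^{-1/4}e^{-\int\sqrt Q}(1+O(\mathcal E)),\qquad\frac{\partial_yW_+}{W_+}=-\sqrt Q\,(1+O(\mathcal E))-\frac{Q_y}{4Q}.\tag{24}$$
This follows by iterating a Volterra equation with the bounded kernel $1-\exp(-2\int\sqrt Q)$.

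*The horizontal part, $t\ge\delta$.* Write $Q_0=\Lambda^2+2\sigma\Lambda+M+c^2+\eta^2\Sigma^2$. By (22), $|Q-Q_0|\le C(s+\varpi|\Sigma|)$. Here $1/C\le\arg\Sigma^2\le\pi/2$, so
$$|Q_0|\asymp(\varpi+s)^2,\qquad\operatorname{Im}Q_0\ge2\varpi\sigma+s^2/C.$$
Consequently
$$\operatorname{Re}\sqrt Q\ge\frac{\varpi\sigma+s^2}{C(\varpi+s)}-\frac{Cs}{\varpi+s}-C|\Sigma|.\tag{25}$$
Since $s$ decays exponentially, the negative part of (25) has a bounded integral. Moreover $|Q_y|+|Q_{yy}|\le C(s^2+s+\varpi|\Sigma|)$. The contribution to $\mathcal E$ is therefore $O(1/\varpi)$.

*The diagonal part, $0\le t\le\delta$.* Here
$$Q=\eta^2-\varpi^2+2i\eta^2t^2+O(\delta^2\eta^2t^2)+O(\eta+\varpi).$$
Put $T=|\eta^2-\varpi^2|+\eta^2t^2$. Wherever $T\ge L(\eta+\varpi)$, one has $|Q|\asymp T$ and $-0.1\le\arg Q\le\pi+0.1$. Since $\arg dy=-\pi/4$, it follows that $\operatorname{Re}(\sqrt Q\,dy)\ge\sqrt T\,dt/C$.

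The integrand of $\mathcal E$ is at most $C(\eta^2+\varpi)T^{-3/2}$ there, which contributes $O(1/L)$. Also $|Q_y|\le C|Q|^{3/2}/L$.

If $|\varpi-\eta|\ge L$, then (24) holds down to $y=0$. There $\partial_yW_\pm/W_\pm=\mp\sqrt Q\,(1+O(1/L))$, so $\Lambda$ is not an eigenvalue.

It remains to consider $\Lambda=i\eta+\zeta$ with $\zeta$ bounded. Put $y=e^{-i\pi/4}\eta^{-1/2}\xi$. For bounded $\xi$ the equation becomes
$$-W_{\xi\xi}+\xi^2W=[\,2(g-\sigma-\zeta)+o(1)\,]W.\tag{26}$$
For $\xi$ beyond a large constant $\xi_0$, Eq. (24) applies. Normalize $W_+(\xi_0)=1$. Then the derivative at $\xi_0$ is bounded, and $|W_+|\le Ce^{-\xi^2/C}$ on the diagonal. On the horizontal part $W_+$ is exponentially small in $\eta$, and by (25) it decays at a rate of at least $1/(C\eta)$.

Hence $W_\pm$ converge to the decaying solutions of the harmonic oscillator (26). Their Wronskian converges, uniformly for bounded $\zeta$ with $\operatorname{Re}\zeta\ge0$, to a function whose zeros are simple and lie at
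$$\zeta=g-\sigma-n-\tfrac12,\qquad n=0,1,2,\dots\tag{27}$$

**The crossings.** Take any of these eigenvalues with $\operatorname{Re}\Lambda\ge0$. Its eigenfunction converges on the diagonal to a Hermite function, so $\int W^2d\xi$ stays away from zero. Since $\partial_\Lambda Q=2\Lambda+O(1)$, the integral $\int_\Gamma\partial_\Lambda Q\,W^2dy$ does not vanish, and the eigenvalue is simple.

On the diagonal, Cauchy's estimate in $\gamma$ gives $\partial_\gamma Q=-2\Lambda\operatorname{sech}y+O(1)$. On the horizontal parts, (21) gives $\partial_\gamma z=O(1+|y|)$. Hence $\partial_\gamma Q=O(\eta^2)$ there, and these parts are negligible. Therefore
$$\frac{d\Lambda}{d\gamma}=-\frac{\int_\Gamma\partial_\gamma Q\,W^2dy}{\int_\Gamma\partial_\Lambda Q\,W^2dy}=1+o(1).\tag{28}$$

At $\gamma=\mu+N+1$, Eq. (27) and Hurwitz's theorem give exactly $N+1$ large eigenvalues in the closed first quadrant. By (28), each moves to the left as $\gamma$ decreases and crosses the axis transversally at $\gamma_n=\mu+n+\frac12+o(1)$. Conversely, (28) lets every large eigenvalue in that quadrant be followed up to $\gamma=\mu+N+1$. So there are no others.

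For fixed $\mu$, Eq. (23) gives $d>0$ on the whole branch, which excludes bounded eigenvalues other than $0$. The frequency is $(\eta+o(1))/\sigma$, which proves (15). Equations (18) and (21) give (16). The Proposition, (S1) and (S2) now prove part (i).

**Direction of the bifurcation.** Let $\beta/8\le\mu\le\beta$, so that $\gamma_0=\frac12+o(1)$. By (23), at this Hopf point $d=\mu-\beta/4+o(\beta)$. Let $\mu_*$ be the largest zero of $d$. For $\mu>\mu_*$, one has $d\Omega/dV>0$, and the kink is spectrally stable just below the threshold.

Let $\mathcal B$ and $\mathcal C$ be the second and third derivatives of the right-hand side of (2). Let $u_1$ be the critical eigenfunction and $u_1^*$ its normalized adjoint. Put $e=(0,1)$. Expand the periodic branch in its amplitude $\epsilon$, with speed $V_0+V_2\epsilon^2$ and $\Omega=\Omega_0+\Omega_2\epsilon^2$ up to higher orders.

At order $\epsilon^2$, subtract $V_2$ times the $V$-derivative of the profile equation from the time average. What remains is
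$$\mathcal Lu_{20}+he=-\mathcal B(u_1,\bar u_1),\qquad h=\Omega_2-V_2\,d\Omega/dV.$$
The second harmonic is $u_{22}=\frac12(2i\omega_0-\mathcal L)^{-1}\mathcal B(u_1,u_1)$. At order $\epsilon^3$, solvability requires $V_2\operatorname{Re}(d\lambda/dV)+\operatorname{Re}c_1=0$, where
$$c_1=\big\langle u_1^*,\ \mathcal B(u_1,u_{20})+\mathcal B(\bar u_1,u_{22})+\tfrac12\mathcal C(u_1,u_1,\bar u_1)\big\rangle.$$
Thus
$$\Omega_2=h-\frac{d\Omega}{dV}\,\frac{\operatorname{Re}c_1}{\operatorname{Re}(d\lambda/dV)}.\tag{29}$$
These quantities involve only the simple eigenvalue $i\omega_0$, the resolvent at $2i\omega_0$, and the map $(u_{20},h)\mapsto\mathcal Lu_{20}+he$. That map is invertible modulo translation even when $d=0$. They are therefore continuous in $\mu$ at $\mu_*$ and, by the proof of the Proposition, continuous in $\varepsilon$ at $0$.

At $\varepsilon=0$, pairing with the adjoint zero mode gives
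$$h\int w\phi'\,dX=-\int w\phi'\big(|\Omega||U_y|^2+b\cos\phi\,|U|^2\big)\,dX.\tag{30}$$
In the variable $y$, Eq. (5) reads
$$w^{-1}(wU_y)_y-2v\Lambda U_y-(M\cos\theta+\eta\sin\theta)U=(1-v^2)(\Lambda^2+2\sigma\Lambda)U.$$
Multiply by $w\Sigma\bar U$ and integrate. Since $|\Lambda|\sim\eta$ and $v\Lambda=O(1)$, one obtains, in the norm of $L^2(w\Sigma\,dy)$,
$$\tfrac12\eta^2\|U\|^2\le\|U_y\|^2+C\|U_y\|\|U\|+C\eta\|U\|^2.$$
Hence $\|U_y\|\ge\frac12\eta\|U\|$. As $|\Omega|\ge b/2$, Eq. (30) gives $h<0$.

Now let $\mu\downarrow\mu_*$ at fixed $\beta$. Then $d\Omega/dV\to0$, and (29) shows that $\Omega_2<0$ on an interval $(\mu_*,\mu^*)$. The inequality persists for large $\alpha$. The oscillating kinks therefore lie on the stable side of the threshold, and by (S2) they are unstable. All the conditions used are open in the parameters. This proves part (ii). ∎

## IV. A phase diagram

The table collects the regimes established for large $\alpha$.

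| Dispersion | Forcing | Behavior as $\nu$ increases |
|---|---|---|
| $0<\beta<2$ | $\beta/4<\alpha B\le1/\beta$ | Stable kinks, then oscillatory instability, with no fold on the branch |
| $\beta\ll1$ | $\alpha\beta B$ fixed | Simple Hopf bifurcations on the lines (16), spaced by about $\beta^2/(4\mu)$ |
| $\beta\ll1$ | $\alpha B$ in an interval near $16/\beta^3$ | Subcritical Hopf bifurcation close to a zero of $d\nu/dV$ |

For the value $\beta=1.8$ used in [6], the first row is the interval $0.45<\alpha B\le5/9$.

Equation (27) also suggests a physical reading. In a moving kink, the gradient term of (3) supplies a gain $g$ at the center of the core, and amplitude relaxation supplies a damping $\sigma$. The $n$th mode of the core loses a further $n+\frac12$ by radiation. It grows when the gain exceeds both losses.

## V. Conclusions

Stable phase kinks of the forced complex Ginzburg–Landau equation have been proved to undergo an oscillatory instability that creates oscillating kinks. The instability occurs in Benjamin–Feir stable media and at arbitrarily weak dispersion. For weak dispersion its thresholds and frequency are explicit, and in one parameter range it is subcritical, as in the computations of [6].

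The results require $\alpha$ to be large, with no numerical bound, and they do not include the point $\alpha=-0.75$ studied in [6]. The direction of bifurcation has been determined only in the range of Theorem 2(ii), where the oscillating kinks are unstable near onset. The attracting oscillating kinks of finite amplitude reported in [6], and their saddle-node and homoclinic bifurcations, remain unproved.

## References

1. P. Coullet and K. Emilsson, Physica D **61**, 119 (1992).
2. H. Chaté, A. Pikovsky, and O. Rudzick, Physica D **131**, 17 (1999).
3. M. Argentina, O. Rudzick, and M. G. Velarde, Chaos **14**, 777 (2004).
4. O. Rudzick and A. S. Mikhailov, Phys. Rev. Lett. **96**, 018302 (2006).
5. F. Gustave *et al.*, Phys. Rev. Lett. **115**, 043902 (2015).
6. O. Rudzick, *Oscillating kinks in forced oscillatory media: A new type of instability*, arXiv:nlin/0407017 (2004).
7. J.-M. Chomaz, P. Huerre, and L. G. Redekopp, Stud. Appl. Math. **84**, 119 (1991).
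8. B. Sandstede and A. Scheel, Physica D **145**, 233 (2000).
9. P. Carter, J. D. M. Rademacher, and B. Sandstede, *Pulse replication and accumulation of eigenvalues*, arXiv:2005.11683.
10. R. Goh and A. Scheel, *Hopf bifurcation from fronts in the Cahn–Hilliard equation*, arXiv:1407.2638.
11. P. Briet, J.-M. Combes, and P. Duclos, Commun. Partial Differ. Equ. **12**, 201 (1987).
12. B. Sandstede, in *Handbook of Dynamical Systems*, Vol. 2 (North-Holland, 2002), p. 983.
13. D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Chaps. 5 and 6.
14. M. G. Crandall and P. H. Rabinowitz, Arch. Ration. Mech. Anal. **67**, 53 (1977).
15. S.-N. Chow, J. Mallet-Paret, and J. A. Yorke, Nonlinear Anal. **2**, 753 (1978).
16. J. Ize, Trans. Am. Math. Soc. **289**, 757 (1985).
17. R. D. Parmentier and G. Costabile, Rocky Mountain J. Math. **8**, 117 (1978).
18. A. D. Sokal, Combin. Probab. Comput. **13**, 221 (2004).
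19. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 6.
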